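\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{defn}{\bfseries Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bfseries Remark}
\def\SX{{\mathsf X}}
\def\SY{{\mathsf Y}}
\def\SZ{{\mathsf Z}}
\def\ST{{\mathsf T}}
\def\SP{{\mathsf P}}
\def\SU{{\mathsf S}}
\def\SC{{\mathsf C}}
\def\SG{{\mathsf G}}
\def\ma{{\mathsf a}}
\def\mb{{\mathsf b}}
\def\mz{{\mathsf z}}
\newcommand{\dil}[1]{\left\langle #1 \right\rangle_{\!q}}
\begin{document}

\begin{center}
{\Large\sc
Lattice segments\\
and cyclic quantum dilogarithm identities\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the Bytsko--Volkov identities for
triangular quivers. It rests on two exchange rules for quantum
exponentials attached to straight segments of the quiver.
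\end{abstract}

\section{Introduction. Main result.}

Let $0<q<1$, and write
\begin{equation*}
 \dil{x}=\sum_{n\geq 0}\frac{(-x)^n}{(1-q)\cdots(1-q^n)}
\end{equation*}
for the {\em quantum exponential}. We will use only two of its
properties:
\begin{gather}
\label{shift}
 \dil{qx}=(1+x)\dil{x}\,,\\[1mm]
\label{sch}
 \dil{\SX}\dil{\SY}=\dil{\SX+\SY}
 \qquad\text{if}\quad \SY\SX=q\,\SX\SY\,.
\end{gather}
The first follows by comparing coefficients. The second is
Sch\"utzenberger's formula~\cite{Sch}, a restatement of the
$q$--binomial expansion of $(\SX+\SY)^n$.

Consider the following three vectors, whose sum is zero:
\begin{equation*}
 e=(1,1)\,,\qquad f=(0,-1)\,,\qquad g=(-1,0)\,.
\end{equation*}
We call them {\em directions}. Let $\omega$ be the function on
${\mathbb Z}^2$ equal to $1$ at $e,f,g$, to $-1$ at $-e,-f,-g$, and
to $0$ elsewhere.

\begin{defn}
For $N\geq 2$, the quiver $Q_N$ has vertices $(i,j)$,
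$1\leq i<j\leq N$, and an arrow from $u$ to $v$ whenever $u-v$ is a
direction. The real algebra ${\mathcal T}_N$ has one generator $\SZ_u$
for each vertex~$u$, subject to
\begin{equation}\label{ZZ}
 \SZ_u\,\SZ_v=q^{\,\omega(u-v)}\,\SZ_v\,\SZ_u\,.
\end{equation}
\end{defn}

We complete ${\mathcal T}_N$ by total degree, so that it contains
formal power series. The vertex $(i,j)$ is said to lie in {\em row}~$i$
and {\em column}~$j$. The symmetries of the triangle give an
automorphism $\rho$ and three anti--automorphisms $\mu_k$
of~${\mathcal T}_N$:
\begin{align*}
 \rho(\SZ_{ij})&=\SZ_{j-i,N+1-i}\,, &
 \mu_1(\SZ_{ij})&=\SZ_{j-i,j}\,,\\
 \mu_2(\SZ_{ij})&=\SZ_{N+1-j,N+1-i}\,, &
 \mu_3(\SZ_{ij})&=\SZ_{i,N+1+i-j}\,.
\end{align*}
Evaluation on the generators shows that
\begin{equation}\label{murho}
 \mu_1=\rho\circ\mu_2\,,\qquad \mu_3=\mu_2\circ\rho\,.
\end{equation}
The symbol $\prec$ denotes the lexicographic order. An arrow over a
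product means that the indices increase in this order from left to
right. Put
\begin{equation}\label{T}
 \ST_N=\prod_{1\leq a<b<c\leq N+1}^{\rightarrow}
 \dil{\SZ_{ab}\,\SZ_{a+1,b+1}\cdots\SZ_{a+c-b-1,c-1}}\,.
\end{equation}
Our purpose is to give a new proof of the main theorem of~\cite{BV}.

\begin{thm}[Bytsko and Volkov]\label{main}
For every $N\geq 2$,
\begin{gather}
\label{Tmu}
 \ST_N=\mu_1(\ST_N)=\mu_2(\ST_N)=\mu_3(\ST_N)\,,\\[1mm]
\label{Trho}
 \ST_N=\rho(\ST_N)=\rho\bigl(\rho(\ST_N)\bigr)\,.
\end{gather}
\end{thm}

The idea is to merge all the factors of (\ref{T}) with the same $(a,b)$
into one quantum exponential, attached to a straight segment of the
quiver. For example,
\begin{equation*}
 \dil{12,23,34}:=
 \dil{\SZ_{12}+\SZ_{12}\SZ_{23}+\SZ_{12}\SZ_{23}\SZ_{34}}\,.
\end{equation*}
For segments of different directions there are two rules
(Lemma~\ref{moves}). At a {\em crossing}, the exponentials commute.
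At a {\em junction}, where one segment ends and the other begins, they
can be exchanged, and the former segment loses its last vertex.
These rules carry $\ST_N$ into $\rho(\ST_N)$. For $N=3$ two junctions
suffice:
\begin{equation*}
 \dil{12,23}\dil{13}\dil{23}=\dil{13,12}\dil{12,23}\dil{23}
 =\dil{13,12}\dil{23}\dil{12}\,.
\end{equation*}
For $N=4$ the computation is as follows, the underlined factor being
the one about to move to the right:
\begin{align*}
\ST_4
&=\dil{12,23,34}\dil{13,24}\dil{14}\underline{\dil{23,34}}
  \dil{24}\dil{34}\\
&=\dil{12,23,34}\underline{\dil{13,24}}\dil{14}\dil{24,23}
  \dil{34}\dil{23}\\
&=\underline{\dil{12,23,34}}\dil{14,13}\dil{24,23}\dil{34}
  \dil{13}\dil{23}\\
&=\dil{14,13,12}\underline{\dil{12,23,34}}\dil{24,23}\dil{34}
  \dil{13}\dil{23}\\
&=\dil{14,13,12}\dil{24,23}\underline{\dil{12,23,34}}\dil{34}
  \dil{13}\dil{23}\\
&=\dil{14,13,12}\dil{24,23}\dil{34}\underline{\dil{12,23}}
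  \dil{13}\dil{23}\\
&=\dil{14,13,12}\dil{24,23}\dil{34}\dil{13,12}\dil{23}\dil{12}
 =\rho(\ST_4)\,.
\end{align*}

The proof in \cite{BV} first establishes a word identity in a group
with tetrahedron relations. This identity is evaluated on an operator
solution of the tetrahedron equation, the monomial parts of the
operators are moved aside, and the remainder is identified with the
desired identity through a faithful representation of~${\mathcal T}_N$.
The argument below needs none of these steps and stays inside
${\mathcal T}_N$. From \cite{BV} we keep the grouping of the factors by
$(a,b)$, the device of setting generators to zero, and the observation
that $\mu_2$ merely reorders commuting factors, for which we supply a
direct proof. The original method also shows that (\ref{Trho}) can be
reached by repeated use of its case $N=3$. That fact is not part of
Theorem~\ref{main}, and we do not reprove it.

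A general approach to identities of this kind is Keller's theory of
products along maximal green sequences~\cite{Ke}; for triangular
quivers, see Goncharov and Shen~\cite{GS1}. Related identities are
treated in \cite{FP} for cyclic quivers and in \cite{AR} for square
products of type~$A$ quivers. Elementary proofs for the square product
with four vertices are given in~\cite{Ri}. No results of these works
are used here.

The sums attached to segments are familiar objects. Sums of this shape
represent Chevalley generators in the cluster realization of quantum
groups due to Schrader and Shapiro~\cite{SS}, see also~\cite{GS2}.
Splitting their exponentials by means of (\ref{sch}) is used to
factorize $R$--matrices in \cite{Fa,SS}. The cancellation behind our
crossing rule is of the kind that gives the relations between $E_i$ and
$F_j$ in that setting. The junction rule extends the pentagon
identity~\cite{FK} and is proved by the usual conjugation argument,
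cf.~\cite{Vo}.

Section~2 states four lemmas and deduces Theorem~\ref{main} from them.
The lemmas are proved in the Appendix.

\section{Technical ingredients}

\subsection{Segments}

\begin{defn}
A {\em segment} of direction $s\in\{e,f,g\}$ is a sequence
$A=[v,w]=(v,v+s,v+2s,\ldots,w)$ of vertices of~$Q_N$. We put
\begin{equation*}
 \SP_{v,w}=\SZ_v\,\SZ_{v+s}\cdots\SZ_w\,,\qquad
 \SU(A)=\sum_{u\in A}\SP_{v,u}\,,\qquad
 \dil{A}=\dil{\SU(A)}\,.
\end{equation*}
The result of deleting the last vertex of $A$ is denoted by~$A^-$.
\end{defn}

A single vertex is a segment of every direction, and
$\dil{\varnothing}=1$.

\begin{lem}\label{seg}
Let $A=[v,w]$ have direction~$s$. Then
\begin{equation}\label{split}
 \dil{A}=\dil{\SP_{v,v}}\dil{\SP_{v,v+s}}\cdots\dil{\SP_{v,w}}\,.
\end{equation}
Let $t\neq s$ be another direction. Define $\phi$ on ${\mathbb Z}^2$ by
\begin{equation}\label{phi}
 \phi(0)=\phi(s)=1\,,\qquad \phi(-t)=\phi(s+t)=-1\,,
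\end{equation}
and $\phi=0$ elsewhere. Then, for every vertex~$x$,
\begin{equation}\label{ZP}
 \SZ_x\,\SP_{v,w}=q^{\,\phi(x-w)-\phi(x-v+s)}\;\SP_{v,w}\,\SZ_x\,.
\end{equation}
\end{lem}

Thus $\SP_{v,w}$ commutes with all generators except a few near the
two ends of the segment.

\subsection{Crossings and junctions}

\begin{lem}\label{moves}
Let $A$ and $B$ be segments of different directions with a common
vertex~$u$. Suppose that $u$ is not the first vertex of~$A$.
\begin{itemize}
\item
{\em (Crossing.)} If $u$ is not the first vertex of $B$ either, then
\begin{equation}\label{cross}
 \dil{A}\dil{B}=\dil{B}\dil{A}\,.
\end{equation}
\item
{\em (Junction.)} If $u$ is the last vertex of $A$ and the first vertex
of~$B$, then
\begin{equation}\label{junc}
 \dil{A}\dil{B}=\dil{B}\dil{A^-}\,.
\end{equation}
\end{itemize}
\end{lem}

\begin{rem}
When $A$ has two vertices and $B$ has one, (\ref{junc}) is the pentagon
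identity $\dil{\SX}\dil{\SX\SY}\dil{\SY}=\dil{\SY}\dil{\SX}$.
\end{rem}

\subsection{Removing a vertex}

Let $D_v$ be the segment of direction $e$ that starts at $v$ and ends
in column~$N$. Let $H_{ij}=[(i,j),(i,i+1)]$, which is a segment of
direction $f$ in row~$i$. By~(\ref{split}),
\begin{equation}\label{TD}
 \ST_N=\prod_{v}^{\rightarrow}\dil{D_v}\,.
\end{equation}
The rotation $\rho$ takes $D_{(a,b)}$ to $H_{b-a,N+1-a}$. Therefore
\begin{equation}\label{G}
 \SG:=\rho(\ST_N)=\SC_N\,\SC_{N-1}\cdots\SC_2\,,\qquad
 \SC_j=\dil{H_{1j}}\cdots\dil{H_{j-1,j}}\,.
\end{equation}
Replacing some generators by zero respects (\ref{ZZ}), and so defines
an endomorphism of~${\mathcal T}_N$. Let $\sigma_v$ do this to all
$\SZ_u$ with $u\prec v$, and let $\sigma'_v$ do it to all $\SZ_u$ with
$u\preceq v$.

\begin{lem}\label{peel}
For every vertex $v$ of $Q_N$,
\begin{equation}\label{step}
 \sigma_v(\SG)=\dil{D_v}\,\sigma'_v(\SG)\,.
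\end{equation}
\end{lem}

\subsection{Proof of Theorem~\ref{main}}

For the first vertex $v$ we have $\sigma_v(\SG)=\SG$, and for the last
one we have $\sigma'_v(\SG)=1$. If $w$ immediately follows $v$, then
$\sigma'_v=\sigma_w$. Applying (\ref{step}) to all the vertices in
turn, we get
\begin{equation*}
 \rho(\ST_N)=\SG=\prod_{v}^{\rightarrow}\dil{D_v}=\ST_N\,.
\end{equation*}
This proves (\ref{Trho}). In view of (\ref{murho}), the identities
(\ref{Tmu}) now follow from one more lemma.

\begin{lem}\label{refl}
We have $\mu_2(\ST_N)=\ST_N$.
\end{lem}

\appendix
\section{Appendix}

\subsection{Proofs for Sections 2.1 and 2.2}

\begin{proof}[\bf Proof of Lemma~\ref{seg}]
Let $u$ come before $u'$ in $A$, so that
$\SP_{v,u'}=\SP_{v,u}\SP_{u+s,u'}$. The only non--commuting pair of
generators taken one from each factor is $\SZ_u$, $\SZ_{u+s}$. Hence
$\SP_{v,u'}\SP_{v,u}=q\,\SP_{v,u}\SP_{v,u'}$, and repeated use of
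(\ref{sch}) gives~(\ref{split}).

By (\ref{phi}), the difference $\phi(y)-\phi(y+s)$ equals $1$ at the
three directions $y=s,\,t,\,-s-t$, equals $-1$ at their negatives, and
vanishes elsewhere. So it is $\omega(y)$, and the sum
$\sum_{u\in A}\omega(x-u)$ telescopes to the exponent in~(\ref{ZP}).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{moves}]
Let $A$ start at $v$ and have direction $s$, and let $B$ have
direction~$t$. Then $u=v+ms$ with $m\geq1$. Put
\begin{equation*}
 \ma=\SP_{v,u-s}\,,\qquad \mz=\SZ_u\,.
\end{equation*}
Apply (\ref{ZP}) to a vertex $x=u+nt$ of $B$ and a term $\SP_{v,u-ls}$
of $\SU(A)$. The exponent is $\phi(ls+nt)-\phi((m+1)s+nt)$. Since $s$
and $t$ are linearly independent, the second summand is zero, and the
first is zero unless $l=0$ or $l=1$. Thus all terms of $\SU(A)$ other
than $\ma$ and $\ma\mz$ commute with every generator on~$B$. For these
two terms, the only non--trivial relations are
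\begin{align}
\label{ra}
 \SZ_u\cdot\ma&=q\,\ma\cdot\SZ_u\,, &
 \SZ_{u+t}\cdot\ma&=q^{-1}\,\ma\cdot\SZ_{u+t}\,,\\
\label{raz}
 \SZ_u\cdot\ma\mz&=q\,\ma\mz\cdot\SZ_u\,, &
 \SZ_{u-t}\cdot\ma\mz&=q^{-1}\,\ma\mz\cdot\SZ_{u-t}\,,
\end{align}
where a relation is omitted if its vertex is not in~$B$. A term of
$\SU(B)$ that does not end at $u$ contains both or neither of $\SZ_u$,
$\SZ_{u+t}$. By (\ref{ra}), it commutes with~$\ma$.

\smallskip\noindent$\bullet$ {\em Crossing.}
Here $u-t\in B$. Let $\mb$ and $\mb\mz$ be the terms of $\SU(B)$ ending
at $u-t$ and at~$u$. Every term other than $\mb$ contains both or
neither of $\SZ_{u-t}$, $\SZ_u$, so it commutes with $\ma\mz$
by~(\ref{raz}). Since $\ma\mb=\mb\ma$, we obtain
\begin{equation*}
 [\SU(A),\SU(B)]=[\ma,\mb\mz]+[\ma\mz,\mb]
 =(1-q)\,\ma\mb\mz+(q-1)\,\mb\ma\mz=0\,,
\end{equation*}
which implies~(\ref{cross}).

\smallskip\noindent$\bullet$ {\em Junction.}
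Factorize $\dil{B}$ as in (\ref{split}). The first factor is
$\dil{\mz}$, and the others commute with~$\ma$. By (\ref{ra})
and~(\ref{shift}),
\begin{equation*}
 \dil{\mz}\,\ma=\ma\,\dil{q\mz}=(\ma+\ma\mz)\dil{\mz}\,.
\end{equation*}
Hence $\dil{B}\ma=(\ma+\ma\mz)\dil{B}$. The remaining terms of
$\SU(A^-)$ commute with $\dil{B}$, and $\SU(A)=\SU(A^-)+\ma\mz$.
Therefore $\dil{B}\SU(A^-)=\SU(A)\dil{B}$. The same relation then holds
for all powers of $\SU(A^-)$ and $\SU(A)$, which gives~(\ref{junc}).
\end{proof}

\subsection{Proofs for Sections 2.3 and 2.4}

\begin{proof}[\bf Proof of Lemma~\ref{peel}]
Let $v=(a,b)$. For $j<b$ the factor $\SC_j$ does not involve $\SZ_v$,
so $\sigma_v(\SC_j)=\sigma'_v(\SC_j)$. For $j\geq b$, let $A_j$ be the
initial part of $D_v$ ending in column~$j$, and put
$A_{b-1}=\varnothing$. Since $A_N=D_v$, by (\ref{G}) it suffices to
prove
\begin{equation}\label{col}
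 \dil{A_j}\,\sigma'_v(\SC_j)=\sigma_v(\SC_j)\,\dil{A_{j-1}}\,,
 \qquad b\leq j\leq N\,.
\end{equation}
Both endomorphisms erase the rows $i<a$ and fix the rows $i>a$.
In row $a$ they cut $H_{aj}$ down to $K=[(a,j),v]$ and to $K^-$,
respectively:
\begin{align*}
 \sigma_v(\SC_j)&=\dil{K}\dil{H_{a+1,j}}\cdots\dil{H_{j-1,j}}\,,\\
 \sigma'_v(\SC_j)&=\dil{K^-}\dil{H_{a+1,j}}\cdots\dil{H_{j-1,j}}\,.
\end{align*}
If $j=b$, then $A_j=K=[v,v]$ and $A_{j-1}=K^-=\varnothing$, so the two
sides of (\ref{col}) are the same product.

Let $j>b$. The last vertex of $A_j$ is $(k,j)$, where $k=a+j-b$ and
$a<k<j$. We move $\dil{A_j}$ through $\sigma'_v(\SC_j)$ one factor at a
time.
\begin{itemize}
\item
Row $a$. The segment $K$ ends where $A_j$ begins, so
$\dil{A_j}\dil{K^-}=\dil{K}\dil{A_j}$ by~(\ref{junc}).
\item
Rows $a<i<k$. The segments $A_j$ and $H_{ij}$ meet at $(i,i+b-a)$,
which is the first vertex of neither. The factors commute
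by~(\ref{cross}).
\item
Row $k$. The segment $A_j$ ends where $H_{kj}$ begins, so
$\dil{A_j}\dil{H_{kj}}=\dil{H_{kj}}\dil{A_{j-1}}$ by~(\ref{junc}).
\item
Rows $i>k$. The segment $A_{j-1}$ lies in rows $\leq k-1$, so no arrow
joins it to $H_{ij}$. The factors commute by~(\ref{ZZ}).
\end{itemize}
The outcome is the right--hand side of~(\ref{col}).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{refl}]
The product (\ref{T}) has one factor $\dil{\SP_{v,w}}$ for each segment
$[v,w]$ of direction~$e$. The factors are sorted by $v$ in the order
$\prec$, and for equal $v$ by increasing length. Let $\prec'$ be the
order on vertices that compares columns first and then rows. The map
$u=(i,j)\mapsto\bar u=(N+1-j,N+1-i)$ turns $\prec$ into the reverse of
$\prec'$, and $\mu_2(\SP_{v,w})=\SP_{\bar w,\bar v}$. As $\mu_2$
reverses products, $\mu_2(\ST_N)$ consists of the same factors as
$\ST_N$, now sorted by $w$ in the order $\prec'$, and for equal $w$ by
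decreasing length.

It remains to check that two factors commute whenever the two products
order them differently. Suppose that $[v,w]$ precedes $[v',w']$ in
$\ST_N$ and follows it in $\mu_2(\ST_N)$. Segments with the same first
vertex, or with the same last vertex, are ordered alike in both
products. So $v\prec v'$ and $w'\prec' w$, and every $x\in[v',w']$
satisfies
\begin{equation}\label{between}
 v\prec x\,,\qquad x\prec' w\,.
\end{equation}
For $s=e$ the support of $\phi$ is $\{0,1\}^2$. Hence the exponent in
(\ref{ZP}) can be non--zero only if $x\geq w$ in both coordinates or
$x\leq v$ in both coordinates. Both cases are excluded by
(\ref{between}). Thus $\SP_{v,w}$ commutes with every generator in
$\SP_{v',w'}$, and the two factors commute.
\end{proof}

\end{document}
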